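\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,fullpage}

\title{Odd Hochschild cohomology of symmetric and self-injective algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\HC}{HC}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\rank}{rank}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
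\newtheorem{sit}[theorem]{}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Let $A$ be a finite-dimensional symmetric algebra over a field of any characteristic. We prove that unless $A$ is separable, its Hochschild cohomology is nonzero in some odd degree. The same holds for every self-injective algebra in characteristic zero, and in characteristic $p$ provided the order of the Nakayama bimodule is not a finite multiple of $p$. For these algebras the Auslander-Reiten conjecture is therefore true for $A$ as a module over its enveloping algebra.
\end{abstract}

\maketitle

\section{Introduction}

A separable algebra has no Hochschild cohomology in positive degrees. The converse fails for general finite-dimensional algebras, for instance for path algebras of trees \cite{Happel}, and one may ask whether it holds for self-injective algebras. Three well-known problems predict that it does. It is the Auslander-Reiten conjecture \cite{AR} for the module $A$ over the self-injective algebra $A\otimes A^{\mathrm{op}}$. It would also follow from a positive answer to Happel's question \cite{Happel}, which asks whether bounded Hochschild cohomology forces finite global dimension, and for symmetric algebras it would follow from the homological analogue conjectured by Han \cite{Han}. However, Happel's question has a negative answer for a self-injective algebra \cite{BGMS}, and a counterexample to the Auslander-Reiten conjecture has recently appeared \cite{OpenAI}.

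The earlier positive results that we know of all use extra structure. They cover commutative algebras \cite{AI}, several classes of graded algebras in characteristic zero \cite{BM}, and modular group algebras, where $\HH^1\ne0$ by the classification of finite simple groups \cite{FJL}. Theorem~\ref{main} below settles the question for all symmetric algebras over all fields, and for all self-injective algebras in characteristic zero: if $A$ is not separable, then $\HH^n(A)\neq 0$ for some odd $n$. In characteristic zero one can take $n\le 2\ell-3$, where $\ell$ is the Loewy length. The only self-injective algebras that we leave undecided are those in characteristic $p<2\dim A$ whose Nakayama bimodule has finite order divisible by $p$.

The proof asks which traces on $A$ are forced to vanish on the radical. In characteristic zero the answer comes quickly from Goodwillie's theorem on nilpotent ideals \cite{Goodwillie}, and the symmetric case there may well be known to experts; Igusa \cite{Igusa} brought Goodwillie's methods to the no loops conjecture. That theorem is false in characteristic $p$, and most of our work goes into replacing it. We lift $A$ to the Witt vectors, and show that a class in $\HH_0$ of the lift which is infinitely divisible by Connes' periodicity operator is a linear combination of idempotents. The underlying principle, that the periodic cyclic homology of a lift behaves like crystalline cohomology, is established for odd $p$ in \cite{PV}. We prove directly the part of it that we need, for all $p$.

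Section 2 collects facts about cyclic homology and self-injective algebras. Section 3 treats algebras over the Witt vectors, using two computations which are postponed to the Appendix. The main theorem is proved in Section 4, and Section 5 records a consequence for Han's conjecture.

\section{Preliminaries}

\begin{notation}
Algebras are associative and unital. We write $\J(\Gamma)$ for the Jacobson radical of a ring $\Gamma$. Hochschild and cyclic homology are taken over the ground ring of the algebra in question, and our reference for them is \cite{Loday}. In particular $\HC_0(\Gamma)=\HH_0(\Gamma)=\Gamma/[\Gamma,\Gamma]$, and there is an exact sequence
\begin{equation}\label{SBI}
\HC_{2m}(\Gamma)\xrightarrow{\ S\ }\HC_{2m-2}(\Gamma)\longrightarrow \HH_{2m-1}(\Gamma)
\end{equation}
for each $m\ge1$.
\end{notation}

\subsection{Periodic classes.}

\begin{defn}
An element of $\HH_0(\Gamma)$ is \emph{periodic} if it lies in the image of $S^m\colon \HC_{2m}(\Gamma)\to\HC_0(\Gamma)$ for every $m$. The periodic elements form a submodule of $\HH_0(\Gamma)$.
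\end{defn}

The following lemma is due to Goodwillie \cite[Section II.5]{Goodwillie}. We recall the argument in order to keep track of the bound.

\begin{lem}\label{Goodwillie}
Let $\Gamma$ be a finite-dimensional algebra over a perfect field, and let $J=\J(\Gamma)$. Assume $J^\ell=0$ and that $(\ell-1)!$ is invertible in the field. If $x\in\HH_0(\Gamma)$ lies in the image of $S^{\ell-1}$ and maps to zero in $\HH_0(\Gamma/J)$, then $x=0$.
\end{lem}

\begin{proof}
Let $F^w$ be the cyclic submodule of the Hochschild complex of $\Gamma$ spanned by the subspaces $J^{i_0}\otimes\cdots\otimes J^{i_n}$ with $\sum i_j\ge w$. The map $\Gamma\to\Gamma/J$ has an algebra section, so $\HC_*(\Gamma)=\HC_*(\Gamma/J)\oplus\HC_*(F^1)$ compatibly with $S$. Hence $x\in S^{\ell-1}\HC_{2\ell-2}(F^1)$.

The quotient $F^w/F^{w+1}$ is the weight $w$ part of the Hochschild complex of $\bigoplus_i J^i/J^{i+1}$, and the Euler derivation acts on it by $w$. The action of a derivation on cyclic homology kills the image of $S$ (\cite[Section II.4]{Goodwillie}, \cite[Section 4.1]{Loday}). Thus $S=0$ on $\HC_*(F^w/F^{w+1})$ for $1\le w<\ell$, which says that $S$ carries $\HC_n(F^w)$ into the image of $\HC_{n-2}(F^{w+1})$. Applying this $\ell-1$ times, we find that $x$ comes from $\HC_0(F^\ell)$. This group is a quotient of $J^\ell=0$.
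\end{proof}

\begin{remark}
Some restriction on the characteristic is needed. In characteristic $p$, the element $u^p\in k[u]$ is periodic by \eqref{SBI}, since $d(u^p)=0$ and $\HH_n(k[u])=0$ for $n\ge2$. Its image in $k[u]/(u^{p+1})$ is a nonzero periodic element of the radical.
\end{remark}

\subsection{Skew group algebras.}

\begin{sit}\label{skew}
Let $g$ be an automorphism of an algebra $A$, of finite order $r$, and assume $r$ is invertible in the ground ring. The skew group algebra $\Gamma=A\rtimes\langle g\rangle$ is graded by $\ZZ/r$, with $\Gamma_i=Ag^i$. Its Hochschild complex splits, as a cyclic module, according to total degree. We write $\HH_n(\Gamma)_1$ for the part of total degree $1$. The sequence \eqref{SBI} splits in the same way, so that
\begin{equation}\label{lift}
\HH_0(\Gamma)_1\subseteq S^m\HC_{2m}(\Gamma)\quad\text{if }\ \HH_n(\Gamma)_1=0\ \text{ for all odd } n\le 2m-1.
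\end{equation}
If $A$ is finite-dimensional over a field, then $\J(\Gamma)=\J(A)\Gamma$, and $\Gamma$ has the same Loewy length as $A$.
\end{sit}

\begin{lem}\label{sector}
In the situation of \ref{skew}, assume the ground ring is a field. Then $\HH_n(\Gamma)_1$ is a quotient of $\HH_n(A,Ag)$ for all $n$, and $\HH_0(\Gamma)_1=Ag/[A,Ag]$.
\end{lem}

\begin{proof}
By \cite{Lorenz} there is a spectral sequence $H_i(\langle g\rangle,\HH_j(A,Ag))\Rightarrow\HH_{i+j}(\Gamma)_1$, in which $g$ acts by conjugation. As $r$ is invertible, $\HH_n(\Gamma)_1$ is the space of coinvariants of $\HH_n(A,Ag)$. For $n=0$ the action is trivial, because $g(ag)g^{-1}-ag=ga-ag\in[A,Ag]$.
\end{proof}

\subsection{Self-injective algebras.}

For the rest of this section $A$ is a finite-dimensional algebra over a field $k$ of characteristic $p\ge0$, and $D=\Hom_k(\_,k)$. The dual of the Hochschild chain complex with coefficients in $DA$ is the Hochschild cochain complex of $A$. Therefore
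\begin{equation}\label{duality}
D\HH_n(A,DA)\cong\HH^n(A)\quad\text{for all } n.
\end{equation}

\begin{lem}\label{trace}
If $\J(A)\cdot DA\subseteq[A,DA]$, then $\J(A)=0$.
\end{lem}

\begin{proof}
Evaluation at $1$ is a linear form on $DA$ which vanishes on $[A,DA]$. Its value on $af$ is $f(a)$, for $a\in A$ and $f\in DA$. So every $f\in DA$ vanishes on $\J(A)$.
\end{proof}

\begin{defn}
If $A$ is self-injective, then the Nakayama bimodule $DA$ is invertible. Its order in the Picard group of $A$ is the \emph{Nakayama order} of $A$. This order is unchanged by Morita equivalence and, by the Noether-Deuring theorem, by extension of $k$. It equals $1$ precisely when $A$ is symmetric.
\end{defn}

\begin{lem}\label{finite order}
Assume $k$ is algebraically closed, $A$ is basic and self-injective, and $\HH^1(A)=0$. Then the Nakayama order of $A$ is finite. If it is invertible in $k$, or if $p\ge2\dim A$, then $DA\cong Ag$ for an automorphism $g$ whose order is finite and invertible in $k$.
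\end{lem}

\begin{proof}
The inner automorphisms form a closed connected subgroup $\Inn A$ of the algebraic group $\Aut A$, of dimension $\dim A-\dim Z(A)$. The Lie algebra of $\Aut A$ consists of derivations, and these are all inner. So $\Inn A$ is the identity component, and $\Out A$ is finite. As $A$ is a Frobenius algebra, $DA$ is isomorphic to $A$ with its right action twisted by an automorphism $\nu$. We may replace $\nu$ by any automorphism with the same class in $\Out A$, and the order of this class is the Nakayama order.

Let $\nu=\nu_s\nu_u$ be the Jordan decomposition in $\Aut A$. We claim that $\nu_u$ is inner. In characteristic zero, unipotent elements lie in the identity component. In characteristic $p$, the class of $\nu_u$ in $\Out A$ is the $p$-part of the class of $\nu$, so it is trivial if $p$ does not divide the Nakayama order. Finally suppose $p\ge 2d$, where $d=\dim A$, and put $\gamma_t=\sum_{i<d}\binom ti(\nu_u-1)^i$ for $t\in k$. The equations $\gamma_t(ab)=\gamma_t(a)\gamma_t(b)$ have degree less than $p$ in $t$, and they hold for $t=0,\dots,p-1$. Hence the unipotent maps $\gamma_t$ are all automorphisms. They join $\gamma_0=1$ to $\gamma_1=\nu_u$, and the claim follows.

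The closure of $\langle\nu_s\rangle$ is diagonalizable, so it is the product of a torus and a finite group whose order is invertible in $k$. The torus lies in $\Inn A$, and we take $g$ to be the component of $\nu_s$ in the finite factor.
\end{proof}

\section{Detecting periodic classes with characters.}\label{sec:witt}

In this section $k$ is algebraically closed of characteristic $p>0$, $W$ is its ring of Witt vectors, and $K$ is the fraction field of $W$. Every finite extension of $K$ is totally ramified and has trivial Brauer group \cite[Chapter X, \S7]{Serre}. Let $\Gamma$ be a $W$-algebra which is free of finite rank over $W$, and let $\Gamma_K=K\otimes_W\Gamma$. A \emph{lattice} is a $\Gamma$-module $L$ which is free of finite rank over $W$, and $\chi_L\colon\HH_0(\Gamma)\to W$ denotes its character.

\begin{sit}\label{Keller}
We use the following functoriality of cyclic homology \cite[Theorem 2.4]{Keller}. Let $R$ and $R'$ be differential graded (dg) $W$-algebras which are free over $W$ and concentrated in nonnegative homological degrees. A dg $R$-$R'$-bimodule $X$ which is perfect over $R'$ induces maps $\tau_X\colon\HC_n(R)\to\HC_n(R')$ commuting with $S$. They depend only on the quasi-isomorphism class of $X$, are additive on short exact sequences, and take derived tensor products to composites. They include the maps induced by algebra homomorphisms. If $R$ and $R'$ are ordinary algebras and $X$ is a projective $R'$-module, then $\tau_X$ is given in degree zero by the trace. In particular, such traces preserve periodic elements, and the class of any idempotent is periodic.
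\end{sit}

\begin{lem}\label{reduction}
Let $x\in\HH_0(\Gamma)$ be periodic. Let $L_i$ be lattices and $n_i$ integers such that $\sum_i n_i[L_i/pL_i]=0$ in the Grothendieck group of finite-dimensional $\Gamma/p\Gamma$-modules. Then $\sum_i n_i\chi_{L_i}(x)=0$.
\end{lem}

\begin{proof}
Let $R=W\oplus W\eps$ be the Koszul complex on $p$, a dg algebra quasi-isomorphic to $k$. Fix $m$. Identify $\HC_{2m}(W)$ with $W$ by means of $S^m$, and let $\eta_m\colon W\to\HC_{2m}(R)$ be the map induced by $W\to R$. Choose $y\in\HC_{2m}(\Gamma)$ with $S^my=x$. Then $\tau_L(y)=\chi_L(x)$ for every lattice $L$.

A finite-dimensional $\Gamma/p\Gamma$-module $M$ is a dg $\Gamma$-$R$-bimodule through $R\to k$, and it is perfect over $R$. The element $\tau_M(y)$ depends additively on the class $[M]$. Since $L/pL$ is quasi-isomorphic to $L\otimes_WR$, we have $\tau_{L/pL}(y)=\eta_m(\chi_L(x))$. Therefore $\sum_i n_i\chi_{L_i}(x)$ lies in $\ker\eta_m$. This holds for every $m$, and $\bigcap_m\ker\eta_m=0$ by Lemma~\ref{residue field}.
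\end{proof}

\begin{notation}\label{idempotents}
Let $e_1,\dots,e_l$ represent the conjugacy classes of primitive idempotents of the semiperfect ring $\Gamma$. Thus $l$ is the number of simple $\Gamma/p\Gamma$-modules. Let $P(\Gamma)$ be the $W$-submodule of $\HH_0(\Gamma)$ generated by the classes of all idempotents. It is generated by the classes of $e_1,\dots,e_l$, which map to a $k$-basis of $\HH_0(\Gamma/\J(\Gamma))$. So the natural map is an isomorphism
\begin{equation}\label{P mod p}
P(\Gamma)/pP(\Gamma)\cong\HH_0(\Gamma/\J(\Gamma)).
\end{equation}
\end{notation}

\begin{prop}\label{span}
If $x\in\HH_0(\Gamma)$ is periodic, then $p^Nx\in P(\Gamma)$ for some $N\ge0$.
\end{prop}

\begin{proof}
The functions $M\mapsto\dim_k e_jM$ form the basis dual to the basis of simple modules in the Grothendieck group of $\Gamma/p\Gamma$. By Lemma~\ref{reduction}, there are therefore $a_j\in K$ such that
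\[
\chi_L(x)=\sum_j a_j\dim_k e_j(L/pL)=\sum_j a_j\chi_L(e_j)
\]
for every lattice $L$. After multiplying $x$ by a power of $p$ we may assume $a_j\in W$. Then $y=x-\sum_j a_je_j$ is periodic, and $\chi_L(y)=0$ for all $L$. It suffices to show that $y$ vanishes in $\HH_0(\Gamma_K)=K\otimes_W\HH_0(\Gamma)$.

Write $\Gamma_K/\J(\Gamma_K)=\prod_i\Mat_{d_i}(K_i)$, where each $K_i$ is a finite extension of $K$, with ring of integers $\cO_i$. The algebra $\Gamma$ stabilizes a full $\cO_i$-lattice $L_i\subseteq K_i^{d_i}$. Let $y_i\in\cO_i$ be the trace over $\cO_i$ of $y$ on $L_i$. By \ref{Keller}, $y_i$ is a periodic element for the $W$-algebra $\cO_i$, so $y_i\in W$ by Lemma~\ref{ramified}. Hence
\[
0=\chi_{L_i}(y)=\operatorname{Tr}_{K_i/K}(y_i)=[K_i:K]\,y_i .
\]
Thus $y$ maps to zero in $\HH_0(\Gamma_K/\J(\Gamma_K))=\prod_iK_i$. Its image in $\HH_0(\Gamma_K)$ is periodic and $K$ has characteristic zero, so that image is zero by Lemma~\ref{Goodwillie}.
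\end{proof}

\section{The main theorem.}

Until the statement of Theorem~\ref{main}, let $A$ be a finite-dimensional algebra over an algebraically closed field $k$ of characteristic $p\ge0$. Let $g$ be an automorphism of $A$ whose order $r$ is finite and invertible in $k$. If $p>0$, let $W$ be as in Section~\ref{sec:witt}. We begin with a standard piece of obstruction theory (cf.\ \cite{Gerstenhaber}).

\begin{lem}\label{lifting}
Assume $p>0$ and $\HH^3(A)=0$. Then $A\cong\Lambda/p\Lambda$ for a $W$-algebra $\Lambda$, free of finite rank over $W$, such that $g$ lifts to an automorphism of $\Lambda$ of order $r$.
\end{lem}

\begin{proof}
The eigenspaces of $g$ give a $\ZZ/r$-grading of $A$. Let $\Lambda$ be a graded free $W$-module lifting the graded vector space $A$. Suppose $\mu$ is a homogeneous bilinear product on $\Lambda$ which lifts that of $A$ and is associative modulo $p^i$, where $i\ge1$. The associator of $\mu$, divided by $p^i$, reduces to a Hochschild $3$-cocycle of $A$ which has degree zero for the grading. It is a coboundary, hence the coboundary of a $2$-cochain of degree zero. Correcting $\mu$ by $p^i$ times a homogeneous lift of this cochain, with the appropriate sign, makes it associative modulo $p^{i+1}$.

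In the limit we obtain a graded associative product. The identity of $A$ lifts to an idempotent $e$. Left and right multiplication by $e$ are idempotent endomorphisms of $\Lambda$ which are the identity modulo $p$, so $e$ is an identity element. Let $g$ act on each graded piece by the Teichm\"uller lift of its eigenvalue.
\end{proof}

\begin{prop}\label{commutators}
Let $\ell$ be the Loewy length of $A$, and assume one of the following.
\begin{enumerate}
\item $(\ell-1)!$ is invertible in $k$, and $\HH_n(A,Ag)=0$ for all odd $n\le2\ell-3$.
\item $p>0$, $\HH^3(A)=0$, and $\HH_n(A,Ag)=0$ for all odd $n$.
\end{enumerate}
Then $\J(A)g\subseteq[A,Ag]$.
\end{prop}

\begin{proof}
Let $B=A\rtimes\langle g\rangle$. By Lemma~\ref{sector}, the hypothesis on $\HH_n(A,Ag)$ passes to $\HH_n(B)_1$, and it suffices to prove that the surjection
\[
\theta\colon\HH_0(B)_1\longrightarrow\HH_0(B/\J(B))_1
\]
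is injective. In case (1) this follows from \eqref{lift} and Lemma~\ref{Goodwillie}.

In case (2), take $\Lambda$ as in Lemma~\ref{lifting} and let $\Gamma=\Lambda\rtimes\langle g\rangle$, so that $\Gamma/p\Gamma=B$. The degree $1$ part of the Hochschild complex of $\Gamma$ consists of finitely generated free $W$-modules, and its reduction modulo $p$ has no odd homology. By the universal coefficient theorem, $\HH_n(\Gamma)_1=0$ for odd $n$, and $\HH_0(\Gamma)_1$ is a free $W$-module with reduction $\HH_0(B)_1$. By \eqref{lift}, every element of $\HH_0(\Gamma)_1$ is periodic.

The submodule $P(\Gamma)$ is stable under all $W$-algebra automorphisms of $\Gamma$. One of these multiplies $\Gamma_i$ by $\zeta^i$, where $\zeta\in W$ is a primitive $r$-th root of unity. So $P(\Gamma)$ is a graded submodule of $\HH_0(\Gamma)$. Proposition~\ref{span} shows that $P(\Gamma)_1$ and $\HH_0(\Gamma)_1$ are free modules of the same rank. Using \eqref{P mod p}, we obtain
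\[
\dim_k\HH_0(B)_1=\rank_W P(\Gamma)_1=\dim_k\HH_0(B/\J(B))_1 .
\]
Thus $\theta$ is bijective.
\end{proof}

\begin{theorem}\label{main}
Let $A$ be a finite-dimensional self-injective algebra over an arbitrary field $k$, of characteristic $p\ge0$. Assume that at least one of the following holds:
\begin{enumerate}
\item[(a)] $A$ is symmetric;
\item[(b)] $p=0$, or $p\ge2\dim_kA$;
\item[(c)] the Nakayama order of $A$ is infinite, or is not divisible by $p$.
\end{enumerate}
If $A$ is not separable, then $\HH^n(A)\ne0$ for some odd $n$. Moreover, let $\ell$ be the Loewy length of $\overline k\otimes_kA$. If $p=0$ or $p\ge\ell$, then $n$ can be chosen with $n\le2\ell-3$.
\end{theorem}

\begin{proof}
Hochschild cohomology commutes with field extension and is Morita invariant. So we may assume that $k$ is algebraically closed, $A$ is basic, and $\J(A)\ne0$; in particular $\ell\ge2$. We are done if $\HH^1(A)\ne0$. Otherwise Lemma~\ref{finite order} provides an automorphism $g$, of finite order invertible in $k$, such that $DA\cong Ag$. (In case (a) we may take $g=1$.) By \eqref{duality}, $\HH_n(A,Ag)$ is dual to $\HH^n(A)$.

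Suppose the conclusion fails. If $p=0$ or $p\ge\ell$, then condition (1) of Proposition~\ref{commutators} holds. If $0<p<\ell$, then $\HH^n(A)=0$ for all odd $n$, including $n=3$, and condition (2) holds. In either case $\J(A)\cdot DA\subseteq[A,DA]$. This contradicts Lemma~\ref{trace}.
\end{proof}

Recall that $A$ is separable if and only if it is projective over $A^e=A\otimes_kA^{\mathrm{op}}$. We thus have the following case of the Auslander-Reiten conjecture.

\begin{cor}
Let $A$ be a self-injective algebra satisfying \textup{(a)}, \textup{(b)} or \textup{(c)}. If $\Ext^n_{A^e}(A,A)=0$ for all $n\ge1$, then $A$ is a projective $A^e$-module.
\end{cor}

In small characteristic the proof gives no explicit bound on $n$, but a bound exists.

\begin{cor}
For each $d$ there is an integer $N(d)$ such that every nonseparable symmetric algebra of dimension $d$, over any field, has $\HH^n\neq0$ for some odd $n\le N(d)$.
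\end{cor}

\begin{proof}
The structure constants of a $d$-dimensional unital algebra, together with a symmetrizing form, are parametrized by a scheme $X$ of finite type over $\ZZ$. The locus of separable algebras is constructible, since it is defined by the solvability of a system of linear equations. The locus $X_n$ where $\HH^n\ne0$ is constructible, since it is defined by ranks of matrices. By Theorem~\ref{main}, applied over the residue fields of $X$, the separable locus and the sets $X_n$ with $n$ odd cover $X$. The constructible topology on $X$ is compact, so finitely many of them suffice.
\end{proof}

\begin{remark}
We do not know whether Theorem~\ref{main} holds without any of (a)--(c). If $p$ divides the order of $g$, then the homology of $\langle g\rangle$ contributes to $\HH_n(A\rtimes\langle g\rangle)_1$, and \eqref{lift} no longer applies.
\end{remark}

\section{A consequence for Han's conjecture.}

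Han's conjecture \cite{Han} asserts that a finite-dimensional algebra of infinite global dimension has nonzero Hochschild homology in infinitely many degrees. Proposition~\ref{span} yields this conclusion whenever the algebra acquires more simple modules in a lift to $W$. No self-injectivity is needed. Let $k$, $W$ and $K$ be as in Section~\ref{sec:witt}.

\begin{prop}
Let $\Gamma$ be a $W$-algebra, free of finite rank, and let $A=\Gamma/p\Gamma$. If $\overline K\otimes_W\Gamma$ has more simple modules than $A$, then $\HH_n(A)\ne0$ for infinitely many odd $n$.
\end{prop}

\begin{proof}
Suppose $\HH_n(A)=0$ for all odd $n>2m$. By Nakayama's lemma the same holds for $\HH_n(\Gamma)$, so by \eqref{SBI} every element of $S^m\HC_{2m}(\Gamma)$ is periodic. Proposition~\ref{span} then shows that $S^m\HC_{2m}(\Gamma_K)$ has dimension at most $l$, the number of simple $A$-modules.

On the other hand, $C=\Gamma_K/\J(\Gamma_K)$ is a separable algebra and a retract of $\Gamma_K$. By \eqref{SBI} we have $S^m\HC_{2m}(C)=\HH_0(C)$. Hence $\dim_K\HH_0(C)\le l$. This dimension is the number of simple $\overline K\otimes_W\Gamma$-modules, so we have a contradiction.
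\end{proof}

\section{Appendix.}

We prove here the two computations used in Section~\ref{sec:witt}, keeping the notation $k$, $W$, $K$. Let $v$ be the valuation on $\overline K$ with $v(p)=1$. Recall that $v(j!)=(j-s_p(j))/(p-1)$, where $s_p(j)$ is the sum of the digits of $j$ in base $p$.

\begin{lem}\label{residue field}
Let $R=W\oplus W\eps$ be the dg algebra with $\deg\eps=1$ and $\partial\eps=p$. Let $\eta_m\colon W=\HC_{2m}(W)\to\HC_{2m}(R)$ be the natural map. If $\eta_m(c)=0$, then $v(c)\ge m+1-v(m!)$. Consequently $\bigcap_m\ker\eta_m=0$.
\end{lem}

\begin{proof}
The normalized Hochschild complex of $R$ has basis $a_j=1\otimes\eps^{\otimes j}$ in degree $2j$ and $b_j=\eps\otimes\eps^{\otimes j}$ in degree $2j+1$, for $j\ge0$. Its differential and Connes' operator both kill $a_j$. They send $b_j$ to $\pm pa_j$ and $\pm(j+1)a_{j+1}$, respectively. So $\HC_{2m}(R)$ has generators $a_0,\dots,a_m$ and defining relations
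\[
\rho_j=pa_j\pm(j+1)a_{j+1}\quad(0\le j<m),\qquad \rho_m=pa_m,
\]
and $\eta_m(c)=ca_0$. If $ca_0=\sum_jq_j\rho_j$ with $q_j\in W$, then $pq_0=c$ and $pq_j=\pm jq_{j-1}$ for $1\le j\le m$. Thus $q_m=\pm c\,m!/p^{m+1}$, which gives the inequality. Finally, $m-v(m!)\ge s_p(m)$, and this is unbounded.
\end{proof}

\begin{notation}
Let $K'$ be an extension of $K$ of finite degree $e$, with ring of integers $\cO$ and a uniformizer $\pi$. Then $\cO=W[u]/(E)$, where $E$ is the minimal polynomial of $\pi$, an Eisenstein polynomial. Let $T$ be the $E$-adic completion of $K[u]$. It is a complete DVR with residue field $K'$, and each of its elements is uniquely a series $\sum_{j\ge0}c_jE^j$ with $c_j\in K[u]$ of degree less than $e$. By Hensel's lemma there is a unique $K$-algebra section $\sigma\colon K'\to T$. The derivation $f\mapsto f'=df/du$ extends to $T$. It kills $\sigma(K')$, because $K'/K$ is separable.
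\end{notation}

\begin{lem}\label{denominators}
Let $x\in\cO=\HH_0(\cO)$ be periodic over $W$, and write $\sigma(x)=\sum_jc_jE^j$ as above. Then $j!\,c_j\in W[u]$ for all $j$.
\end{lem}

\begin{proof}
Let $R=W[u]\oplus W[u]\eps$ be the Koszul complex on $E$, so that $\HC_*(R)\cong\HC_*(\cO)$. Let $\Omega$ be the de Rham algebra of $K\otimes_WR$. It is the free graded-commutative $K$-algebra on $u,\eps,du,d\eps$, of degrees $0,1,1,2$. It carries the de Rham differential $d$, and the derivation $\partial$ with $\partial\eps=E$, $\partial(d\eps)=-E'du$ and $\partial u=\partial(du)=0$. The assignment
\[
r_0\otimes\cdots\otimes r_j\longmapsto\pm\frac1{j!}\,r_0\,dr_1\cdots dr_j
\]
is a morphism of mixed complexes from the normalized Hochschild complex of $R$ to $(\Omega,\partial,d)$; see \cite[Section 5.4]{Loday}.

Fix $m$, and apply this morphism to a cycle representing a preimage of $x$ in $\HC_{2m}(R)$. We obtain forms
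\[
\omega_j=\alpha_j(d\eps)^j+\beta_j\,\eps\,du\,(d\eps)^{j-1}\qquad(0\le j\le m),
\]
where $\alpha_j,\beta_j\in K[u]$ and $\beta_0=0$, such that $\alpha_0(\pi)=x$ and $d\omega_j+\partial\omega_{j+1}=0$ for $j<m$. The term $\alpha_j(d\eps)^j$ comes from tensors with $j+1$ factors, so $j!\,\alpha_j\in W[u]$. Written out, the equations are
\[
\alpha_j'+\beta_j-(j+1)\alpha_{j+1}E'+\beta_{j+1}E=0\qquad(0\le j<m).
\]
Put $f=\sum_{j\le m}\alpha_j(-E)^j$. Multiplying the $j$-th equation by $(-E)^j$ and summing gives
\[
f'=(\alpha_m'+\beta_m)(-E)^m .
\]
Thus $f-\sigma(x)$ lies in $ET$, and its derivative lies in $E^mT$. As $E'$ is a unit of $T$, differentiation lowers every positive $E$-adic order by exactly one. Hence $f\equiv\sigma(x)$ modulo $E^{m+1}$. Now expand each $\alpha_i$ in powers of the monic polynomial $E$. Since $i!$ divides $j!$ for $i\le j$, we find $j!\,c_j\in W[u]$ for all $j\le m$.
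\end{proof}

\begin{lem}\label{ramified}
If $x\in\cO$ is periodic over $W$, then $x\in W$.
\end{lem}

\begin{proof}
Write $\sigma(x)=\sum_jc_jE^j$, so that $x=c_0(\pi)$. Let $\pi_1\ne\pi_2$ be roots of $E$ in $\overline K$. We first show that
\begin{equation}\label{conjugates}
c_0(\pi_1)=c_0(\pi_2)\quad\text{if $p$ is odd, or if } v(\pi_1-\pi_2)>1/e.
\end{equation}
Substitute $u=\pi_1+(\pi_2-\pi_1)t$. All roots of $E$ have valuation $1/e$. So $E$ becomes a polynomial in $t$ whose coefficients have valuation at least $\delta=v(\pi_1-\pi_2)+(e-1)/e$. Under either assumption in \eqref{conjugates} we have $\delta>1/(p-1)$. By Lemma~\ref{denominators}, the coefficients of $c_jE^j$ have valuation at least $j\delta-j/(p-1)$, which tends to infinity. Therefore $\sum_jc_jE^j$ converges to a power series $h(t)$ whose coefficients tend to zero. It is the image of $\sigma(x)$ in $\overline K[[t]]$, so $dh/dt=0$ and $h$ is constant. Evaluating at $t=0$ and $t=1$ gives \eqref{conjugates}.

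If $p$ is odd, then all conjugates of $x$ over $K$ are equal, and so $x\in K\cap\cO=W$.

Now let $p=2$, and write $e=2^ae_0$ with $e_0$ odd. Let $K_0$ be the maximal tamely ramified subextension of $K'/K$, which has degree $e_0$. The element $\pi^{2^a}$ is a unit times a uniformizer of $K_0$. So if $\pi_1$ and $\pi_2$ are conjugates of $\pi$ over $K_0$, the residue of $\pi_1/\pi_2$ in $k$ is a $2^a$-th root of unity, and hence equals $1$. Then $v(\pi_1-\pi_2)>1/e$, and \eqref{conjugates} shows that $x\in K_0$. By \ref{Keller}, the element $\operatorname{Tr}_{K'/K_0}(x)=2^ax$ is periodic in the ring of integers of $K_0$. We are thus reduced to the case where $e$ is odd.

In that case, since $k$ is algebraically closed, we may choose $\pi$ with $E=u^e-2$. Then $\sigma(\pi)=u(1+E/2)^{-1/e}$. Writing $x=\sum_{i<e}x_i\pi^i$ with $x_i\in W$, we get
\[
c_j=2^{-j}\sum_{i<e}x_i\binom{-i/e}{j}u^i .
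\]
Fix $i$ with $0<i<e$. The $2$-adic integer $-i/e$ is not a nonnegative integer, so infinitely many of its binary digits are equal to $1$. If $j$ is a truncation of its binary expansion, then $\binom{-i/e}{j}$ is a unit by Lucas' theorem, and Lemma~\ref{denominators} gives $v(x_i)\ge j-v(j!)=s_2(j)$. These digit sums are unbounded. Therefore $x_i=0$, and $x=x_0\in W$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AR} M.~Auslander and I.~Reiten, \emph{On a generalized version of the Nakayama conjecture}, Proc. Amer. Math. Soc. \textbf{52} (1975), 69--74.

\bibitem{AI} L.~L. Avramov and S.~Iyengar, \emph{Gaps in Hochschild cohomology imply smoothness for commutative algebras}, Math. Res. Lett. \textbf{12} (2005), 789--804.

\bibitem{BM} P.~A. Bergh and D.~Madsen, \emph{Hochschild homology and global dimension}, Bull. Lond. Math. Soc. \textbf{41} (2009), 473--482.

\bibitem{BGMS} R.-O. Buchweitz, E.~L. Green, D.~Madsen, and {\O}.~Solberg, \emph{Finite Hochschild cohomology without finite global dimension}, Math. Res. Lett. \textbf{12} (2005), 805--816.

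\bibitem{FJL} P.~Fleischmann, I.~Janiszczak, and W.~Lempken, \emph{Finite groups have local non-Schur centralizers}, Manuscripta Math. \textbf{80} (1993), 213--224.

\bibitem{Gerstenhaber} M.~Gerstenhaber, \emph{On the deformation of rings and algebras}, Ann. of Math. (2) \textbf{79} (1964), 59--103.

\bibitem{Goodwillie} T.~G. Goodwillie, \emph{Cyclic homology, derivations, and the free loopspace}, Topology \textbf{24} (1985), 187--215.

\bibitem{Han} Y.~Han, \emph{Hochschild (co)homology dimension}, J. London Math. Soc. (2) \textbf{73} (2006), 657--668.

\bibitem{Happel} D.~Happel, \emph{Hochschild cohomology of finite-dimensional algebras}, S\'eminaire d'Alg\`ebre Paul Dubreil et Marie-Paul Malliavin, Lecture Notes in Math., vol. 1404, Springer, 1989, pp.~108--126.

\bibitem{Igusa} K.~Igusa, \emph{Notes on the no loops conjecture}, J. Pure Appl. Algebra \textbf{69} (1990), 161--176.

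\bibitem{Keller} B.~Keller, \emph{Invariance and localization for cyclic homology of DG algebras}, J. Pure Appl. Algebra \textbf{123} (1998), 223--273.

\bibitem{Loday} J.-L. Loday, \emph{Cyclic homology}, second ed., Grundlehren Math. Wiss., vol. 301, Springer, 1998.

\bibitem{Lorenz} M.~Lorenz, \emph{On the homology of graded algebras}, Comm. Algebra \textbf{20} (1992), 489--507.

\bibitem{OpenAI} OpenAI, \emph{An explicit counterexample to the Auslander-Reiten conjecture}, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{PV} A.~Petrov and V.~Vologodsky, \emph{On the periodic topological cyclic homology of a DG category in characteristic $p$}, arXiv:1912.03246.

\bibitem{Serre} J.-P. Serre, \emph{Local fields}, Graduate Texts in Math., vol.~67, Springer, 1979.

\end{thebibliography}

\end{document}
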